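\documentclass[12pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{#1}\par\nopagebreak}

\begin{document}

\title[Degree growth and spaces of initial conditions]{Degree growth and the existence of spaces of initial conditions for nonautonomous mappings of the plane}
\author{Claude}
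\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the discrete Painlev\'{e} equations can be recognized from their degrees, without assuming a space of initial conditions.
First we consider an arbitrary sequence of birational maps of the plane of bounded degree.
If the degree of the composition of the first $n$ maps is $P(n) + O(1)$ for a polynomial $P$ of degree at least two, then $P$ is quadratic and, up to a coordinate change, an iterate of the equation is a discrete Painlev\'{e} equation.
The error term is optimal.
Then, we classify the equations whose degrees do not depend on the starting index.
Their degrees satisfy a linear recurrence, their dynamical degree is $1$, a Pisot number or a Salem number, and those with zero algebraic entropy are linearizable or have an iterate that is a discrete Painlev\'{e} equation.
\end{abstract}

\maketitle


\section{Introduction}\label{sec:intro}

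A second-order difference equation that can be solved rationally both forwards and backwards amounts to a sequence of birational maps
\[
	\varphi_n \colon \PP^2 \dashrightarrow \PP^2, \quad
	(x_n, y_n) \mapsto (x_{n+1}, y_{n+1}) \qquad (n \in I),
\]
where $I = \Z_{\ge 0}$ or $I = \Z$.
We work over $\C$ and call any such sequence an {\em equation}.
For $m \le n$ we write
\[
	d(m, n) = d(n, m) = \deg(\varphi_{n-1} \circ \cdots \circ \varphi_m), \qquad d_n = d(0, n).
\]

Two tests are commonly used to decide whether an equation is integrable.
One is singularity confinement \cite{sc}, whose geometric form is the existence of a space of initial conditions.
The other, due to Bellon and Viallet \cite{entropy}, asks for the {\em algebraic entropy} $\lim \frac{1}{n} \log d_n$ to vanish, that is, for the {\em dynamical degree} $\lim d_n^{1/n}$ to be $1$.
For autonomous equations the relation between the two is well understood.

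\begin{theorem}[Gizatullin \cite{gizatullin}, Diller-Favre \cite{df}]\label{thm:df}
If $\varphi_n$ does not depend on $n$, then $d_n$ is bounded or grows linearly, quadratically or exponentially.
In the linear case the map preserves a rational fibration.
In the quadratic case it is conjugate to an automorphism of a rational elliptic surface.
In the exponential case the dynamical degree is a Pisot number or a Salem number.
\end{theorem}

In the nonautonomous case, rational elliptic surfaces are replaced by generalized Halphen surfaces.
Sakai used these surfaces to classify the discrete Painlev\'{e} equations \cite{sakai}, and Takenawa proved that those equations have at most quadratic growth \cite{takenawa}.
Mase obtained a converse.
In his definition \cite[Definition~2.5]{mase}, a space of initial conditions is a family of blow-ups $X_n$ of the plane such that $\varphi_n$ lifts to an isomorphism $X_n \to X_{n+1}$, and such that neither the matrix of $\varphi_{n*}$ nor the set of effective classes depends on $n$.

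\begin{theorem}[Mase {\cite[Theorem~4.6]{mase}}]\label{thm:mase}
An equation that has a space of initial conditions, unbounded degrees and zero entropy is a discrete Painlev\'{e} equation.
\end{theorem}

The surface is a conclusion in Theorem~\ref{thm:df} but a hypothesis in Theorem~\ref{thm:mase}.
It remains a hypothesis in later work on deautonomisation \cite{smwg}.
Halburd and Korhonen derived discrete Painlev\'{e} equations from slow growth, but within particular families of three point mappings \cite{hk1, hk2}.
When the shift of $n$ acts on the coefficients by a field automorphism, an equation is a twisted rational map.
Abboud and Xie \cite{ax} recently developed the theory of dynamical degrees for such maps, and proved an algebraicity result for twisted endomorphisms of affine varieties.

Can the space of initial conditions be produced from the degrees alone, for a general equation?
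Some condition is needed, since Examples~2.2--2.4 of \cite{mase} show that a sequence of maps can have almost any growth.
For the same reason, \cite[Remark~3.5]{mase} leaves open which condition on the maps would restore the last assertion of Theorem~\ref{thm:df}.
We answer both questions with conditions that involve only degrees.

Since no surface is given in advance, we use the Picard-Manin space \cite{bfj, cantat}, which contains the Picard groups of all blow-ups of the plane.
An autonomous equation acts on this space by an isometry.
A general equation only defines a path in it, and integrality has to take over the role of the Jordan normal form.

In \textsection\ref{sec:def} we fix the coordinate changes we allow and recall the discrete Painlev\'{e} equations.
\textsection\ref{sec:basic} contains preliminaries on isotropic classes.

In \textsection\ref{sec:main} we prove the main theorem (Theorem~\ref{thm:main}).
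It assumes only that $\deg \varphi_n$ is bounded and that $d_n = P(n) + O(1)$ for a polynomial $P$ of degree at least two.
It concludes that $P$ is quadratic and that, after a coordinate change, an iterate of the equation is a discrete Painlev\'{e} equation.
Nothing is assumed about singularities, about the dependence of $\varphi_n$ on $n$, or about other starting indices.
We show by examples that $O(1)$ cannot be replaced by an error term tending to infinity, that the iterate cannot be avoided, and that even the uniform estimate $d(m, n) \asymp 1 + (n - m)^2$ is not sufficient.

In \textsection\ref{sec:stationary} we extend all of Theorem~\ref{thm:df} to the equations for which $d(\ell, \ell + n)$ does not depend on $\ell$ (Theorem~\ref{thm:stationary}).
For equations with meromorphic coefficients and a very general starting point, no iterate is needed (Corollary~\ref{cor:mero}).
The same argument recovers Theorem~\ref{thm:mase}.

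Appendix~\ref{sec:surf} collects the notation and the facts on surfaces that we use.
Appendix~\ref{sec:walk} proves a lemma on sequences in a Euclidean space.


\section{Coordinate changes and discrete Painlev\'{e} equations}\label{sec:def}

In this section, we define the two kinds of equations that appear in the classification.
If arbitrary $n$-dependent coordinate changes were allowed, every equation could be transformed into the identity.
We therefore bound their degrees.

\begin{definition}\label{def:equiv}
Two equations $(\varphi_n)$ and $(\psi_n)$ are {\em equivalent} if $\psi_n = \chi_{n+1} \circ \varphi_n \circ \chi_n^{-1}$ for birational maps $\chi_n$ with $\sup_n \deg \chi_n < \infty$.
An equation has {\em bounded steps} if $\sup_n \deg \varphi_n < \infty$.
For $N \ge 1$, its {\em $N$-th iterate} is the equation $(\varphi_{Nn+N-1} \circ \cdots \circ \varphi_{Nn})_{n \in I}$.
\end{definition}

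Equivalence changes $d(m, n)$ only by a bounded factor.

\begin{definition}
An equation is {\em linearizable} if it is equivalent to one of the form
\begin{equation}\label{eq:triangular}
	x_{n+1} = x_n, \qquad
	y_{n+1} = \frac{p_n(x_n) y_n + q_n(x_n)}{r_n(x_n) y_n + s_n(x_n)},
\end{equation}
where $p_n, q_n, r_n, s_n$ are polynomials of bounded degree.
\end{definition}

Equation (\ref{eq:triangular}) is solved by multiplying $2 \times 2$ matrices.
Hence a linearizable equation has $d_n = O(n)$.

Let $\cZ$ be the Picard-Manin lattice of the plane of initial values (Appendix~\ref{sec:surf}).
Let $\Phi_n$ be the map $(x_0, y_0) \mapsto (x_n, y_n)$.
Throughout the paper, $h_n \in \cZ$ denotes the plane class of $\Phi_n$, that is, the pull-back of the class of a line.
Then
\[
	h_m \cdot h_n = d(m, n).
\]

\begin{remark}\label{rem:equiv}
Let $\pi_n$ be birational maps from the plane of initial values to $\PP^2$, with plane classes $g_n$.
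If $h_n \cdot g_n$ is bounded, then $(\varphi_n)$ is equivalent to $(\pi_{n+1} \circ \pi_n^{-1})$ by $\chi_n = \pi_n \circ \Phi_n^{-1}$.
Every equivalent equation arises in this way.
\end{remark}

A rational surface $X$ is a {\em generalized Halphen surface} if $\delta = -K_X$ is effective and every component of every anticanonical divisor is orthogonal to $\delta$.
Then $\delta$ is nef and $\delta^2 = 0$.
Moreover, $X$ is a blow-up of $\PP^2$ at nine points \cite[Proposition~2]{sakai}, so that $\Pic X$ contains a plane class $g$.

\begin{definition}[discrete Painlev\'{e} equation]\label{def:dp}
Let $X$ be a generalized Halphen surface and let $\sigma$ be an isometry of $\Pic X$ of infinite order such that
\begin{itemize}
\item
$\sigma$ fixes $K_X$ and permutes the classes of the components of anticanonical divisors,
\item
$\sigma^{-n}$ sends effective classes to effective classes for all $n \in I$.
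\end{itemize}
Let $g \in \Pic X$ be a plane class.
For $n \in I$ the class $\sigma^n g$ is nef, so by Lemma~\ref{lem:nef}~(1) it is the plane class of a birational morphism $\pi_n \colon X \to \PP^2$.
We call $(\pi_{n+1} \circ \pi_n^{-1})_{n \in I}$ the {\em discrete Painlev\'{e} equation} $(X, \sigma)$.
\end{definition}

\begin{remark}
An isometry that preserves $K_X$ and the set of effective classes is called a {\em Cremona isometry}.
It permutes the curves of negative self-intersection \cite[Lemma~2.13]{mase} and therefore satisfies the first condition.
Thus, for $I = \Z$, Definition~\ref{def:dp} is exactly Sakai's definition as stated in \cite[Definition~2.18]{mase}.
For $I = \Z_{\ge 0}$ we impose no condition at negative times, where the parameters of the equation may take degenerate values.
\end{remark}

Let $E = (\delta^{\perp} \cap \Pic X) / \Z \delta$, with the positive definite form $\langle \beta, \beta' \rangle = - \beta \cdot \beta'$ and the norm $|\cdot|$.
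This is the root lattice of type $E_8$.
It acts on $\Pic X$ by the usual translations
\[
	T_{\beta} L = L + (\delta \cdot L) \beta - \left( \beta \cdot L + \tfrac{1}{2} \beta^2 \, (\delta \cdot L) \right) \delta,
\]
which are isometries fixing $\delta$.
The right hand side does not depend on the lift of $\beta$ to $\delta^{\perp}$.
By a $(-2)$-curve we mean an irreducible curve $C$ with $C^2 = -2$ and $\delta \cdot C = 0$.

\begin{lemma}\label{lem:translation}
Let $\beta \in E \setminus \{ 0 \}$.
If $n \, \beta \cdot C \ge 0$ for all $n \in I$ and all $(-2)$-curves $C$, then $\sigma = T_{\beta}$ satisfies the conditions in Definition~\ref{def:dp}.
\end{lemma}

\begin{proof}
Let $C$ be an irreducible curve, $n \in I$ and $C' = T_{-n\beta} C$.
If $\delta \cdot C > 0$, then $h^2(C') = h^0(-\delta - C') = 0$ because $\delta$ is nef.
The Riemann-Roch theorem and the genus formula give
\[
	h^0(C') \ge 1 + \tfrac{1}{2}(C^2 + \delta \cdot C) \ge \delta \cdot C > 0.
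\]
If $\delta \cdot C = 0$, then $C$ is a $(-2)$-curve or its class is a multiple of $\delta$.
In both cases $C' = C + n (\beta \cdot C) \delta$ is effective.

If $\sum m_i D_i$ is an anticanonical divisor, then $\beta \cdot D_i \ge 0$ and $\sum m_i \, \beta \cdot D_i = 0$.
Hence $T_{\beta}$ fixes the class of each $D_i$.
\end{proof}


\section{Basic properties of an equation with an invariant class}\label{sec:basic}

In this section, we introduce a substitute for the dominant eigenvector used in \cite{mase}, and describe the equations that possess one.

\begin{definition}
An {\em invariant class} of an equation is a primitive nef class $\delta \in \cZ$ such that $\delta^2 = 0$, $K(\delta) \le 0$ and $\sup_{n \in I} \delta \cdot h_n < \infty$.
\end{definition}

By (\ref{eq:triangle}), equivalent equations have the same invariant classes.
So do an equation with bounded steps and its iterates.
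The discrete Painlev\'{e} equation $(X, \sigma)$ has the invariant class $-K_X$.

\begin{lemma}\label{lem:unique}
If $d_n$ is unbounded, then there is at most one invariant class.
\end{lemma}

\begin{proof}
The sum $H$ of two different invariant classes satisfies $H^2 > 0$.
Then $d_n H^2 \le 2 (H \cdot h_0)(H \cdot h_n)$ by (\ref{eq:triangle}), so that $d_n$ is bounded.
\end{proof}

\begin{proposition}\label{prop:linearizable}
An equation with bounded steps and an invariant class $\delta$ such that $K(\delta) < 0$ is linearizable.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:nef}~(2), $\delta$ is the class of a pencil of rational curves $\{ x = \text{const} \}$, for some rational function $x$.
Fix $n$ and let $c = \delta \cdot h_n \ge 1$.
In the $n$-th plane this pencil has degree $c$, and the squares of its multiplicities add up to $c^2$.
We blow up its base points and then contract curves in fibers until we reach a Hirzebruch surface $\mathbb{F}_a$.
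This takes $r \le c^2 - 1$ contractions.
Let $s$ be a section of $\mathbb{F}_a$ with $s^2 = -a$ and write
\[
	h_n = c s + b \delta - \mu_1 e_1 - \cdots - \mu_r e_r.
\]
Since $\delta - e_i$ and $s$ are effective, we have $\mu_i \le c$ and $b - ca \ge 0$.
Using $K(h_n) = -3$, we obtain
\[
	b \le 2b - ca = 3 - 2c + \sum_i \mu_i \le c^3.
\]

Choose a fiber coordinate $y$ on $\mathbb{F}_a$ with polar divisor $s + a \{ x = \infty \}$, and let $g_n$ be the plane class of the birational map $(x, y)$.
The functions $1, x, y$ are sections of $s + (a + 1)\{ x = \infty \}$, and thus
\[
	h_n \cdot g_n \le h_n \cdot (s + (a + 1) \delta) = b + c \le c^3 + c.
\]
This is bounded in $n$.
By Remark~\ref{rem:equiv}, the equation is equivalent to one that fixes $x$.
The new equation has bounded steps, so it is of the form (\ref{eq:triangular}).
\end{proof}

If $K(\delta) = 0$, then Lemma~\ref{lem:nef}~(3) gives a model $X$ which is a generalized Halphen surface with $\delta = -K_X$.
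For the rest of this section we fix such a model and a plane class $g \in \Pic X$.
We use the decomposition (\ref{eq:decomp}) relative to $X$.

\begin{lemma}\label{lem:intrinsic}
The classes $e_p$ over $X$ are exactly the classes $e \in \cZ$ such that $e^2 = K(e) = -1$, $e \cdot \delta = 0$, $e$ is effective and $e - \delta$ is not.
In particular, $\delta$ determines the sublattice $\Pic X \subset \cZ$.
\end{lemma}

\begin{proof}
The form on $\delta^{\perp} \cap \Pic X$ is even and negative semidefinite, with kernel $\Z \delta$.
Hence the numerical conditions mean that $e = e_p + j \delta$ for some $p$ and some $j \in \Z$.
Pushing forward to $X$, we see that this class is effective if and only if $j \ge 0$.
\end{proof}

For a plane class $h \in \cZ$, we define
\[
	\xi(h) = \frac{h_X}{\delta \cdot h} - \frac{g}{3} \bmod \delta \ \in E \otimes \Q.
\]
Note that $\xi(T_{\beta} g) = \beta$.

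\begin{lemma}\label{lem:distance}
For any plane classes $h, h'$ we have
\[
	\left| \frac{h \cdot h'}{(\delta \cdot h)(\delta \cdot h')} - \frac{1}{2} |\xi(h) - \xi(h')|^2 \right| \le 1.
\]
In particular, if $\delta$ is an invariant class of an equation with bounded steps, then $\xi(h_{n+1}) - \xi(h_n)$ takes finitely many values.
\end{lemma}

\begin{proof}
Let $c = \delta \cdot h$ and $h = h_X - \sum m_p e_p$, and similarly for $h'$.
By (\ref{eq:canonical}), we have $m_p \ge 0$ and $\sum m_p = c - 3$.
Hence $0 < h_X^2 = 1 + \sum m_p^2 \le c^2$ and $0 \le \sum m_p m'_p \le c c'$.
The difference in the statement equals
\[
	\frac{1}{2} \left( \frac{h_X^2}{c^2} + \frac{(h'_X)^2}{(c')^2} \right) - \frac{\sum m_p m'_p}{c c'},
\]
which lies in $[-1, 1]$.
In the last assertion, the vectors are bounded and have bounded denominators.
\end{proof}

\begin{proposition}\label{prop:drift}
Suppose that $\delta = -K_X$ is an invariant class of an equation and that $\xi(h_n) = n v + O(1)$ on $I$, where $v \ne 0$.
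If $N \ge 1$ and $N v \in E$, then the $N$-th iterate is equivalent to the discrete Painlev\'{e} equation $(X, T_{Nv})$.
\end{proposition}

\begin{proof}
For a $(-2)$-curve $C$ we have
\[
	0 \le \frac{h_n \cdot C}{\delta \cdot h_n} = n \, v \cdot C + O(1).
\]
Thus Lemma~\ref{lem:translation} applies to $\beta = N v$.
By Lemma~\ref{lem:distance}, $h_{Nn} \cdot T_{\beta}^n g$ is bounded, and we conclude by Remark~\ref{rem:equiv}.
\end{proof}

We shall check the hypothesis of this proposition with the following lemma, which is proved in Appendix~\ref{sec:walk}.

\begin{lemma}\label{lem:walk}
Let $(\xi_n)_{n \ge 0}$ be a sequence in a finite-dimensional Euclidean space $V$ whose differences $s_n = \xi_{n+1} - \xi_n$ lie in a finite set $\mathcal{S}$.
Assume that $|\xi_n|^2 = A n^2 + B n + O(1)$.
\begin{itemize}
\item[(1)]
If $A = 0$, then $\xi_n$ is bounded.
\item[(2)]
If $A > 0$, then $\xi_n = n v + O(1)$, where $v$ is the point nearest to the origin in the affine span of some subset of $\mathcal{S}$.
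Moreover, $\langle v, s_n \rangle = |v|^2 = A$ for all large $n$.
\end{itemize}
\end{lemma}


\section{Construction of a space of initial conditions}\label{sec:main}

\subsection{Polynomial degree growth}

The following is the main theorem.

\begin{theorem}\label{thm:main}
Let $(\varphi_n)_{n \ge 0}$ be an equation with bounded steps.
Assume that
\[
	\deg(\varphi_{n-1} \circ \cdots \circ \varphi_0) = P(n) + O(1)
\]
for a real polynomial $P$ of degree $k \ge 2$.
Then $k = 2$, and some iterate of the equation is equivalent to a discrete Painlev\'{e} equation.
\end{theorem}

By \cite[Proposition~3.2]{mase}, every equation in Theorem~\ref{thm:mase} satisfies these hypotheses.

\begin{proof}
We write $\Delta$ for the forward difference in $n$.
Since the steps are bounded, $h_n \cdot h_{n+j}$ is bounded in $n$ for each fixed $j$.
Hence $(\Delta^j h_n)^2$ and $h_n \cdot \Delta^j h_n$ are bounded as well.

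\step{Step~1}

We show that $h_n / d_n$ converges in the Hilbert space $\overline{\cZ}$.

On $h_0^{\perp}$ we have $\| L \|^2 = - L^2$.
Therefore
\[
	\left\| \frac{h_{n+1}}{d_{n+1}} - \frac{h_n}{d_n} \right\|^2 \le \frac{2 \deg \varphi_n}{d_n d_{n+1}} = O(n^{-2k}).
\]
Thus there is a limit $\theta$, and $\| \theta - h_n / d_n \| = O(n^{1-k})$.
It satisfies $\theta^2 = 0$ and $\theta \cdot h_0 = 1$.
Let $t_n = \theta \cdot h_n$.
From
\begin{equation}\label{eq:norm}
	\left\| \theta - \frac{h_n}{d_n} \right\|^2 = \frac{2 t_n}{d_n} - \frac{1}{d_n^2}
\end{equation}
we obtain
\begin{equation}\label{eq:height}
	0 < t_n = O(n^{2-k}).
\end{equation}

\step{Step~2}

Write $\theta = h_0 - \sum_p a_p e_p$, where $p$ runs over the points over the plane of initial values and $\sum a_p^2 = 1$.
We show that only finitely many $a_p$ are nonzero.

For $b \in \Z$, let
\[
	F(b) = \sum_p \sin^2(\pi b a_p) \le \pi^2 b^2.
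\]
The function $\sqrt{F}$ is even and, by Minkowski's inequality, subadditive.
Let $y_n = \Delta^{k-1} h_n$ and $b_n = y_n \cdot h_0 = \Delta^{k-1} d_n$.
Then $b_n = \alpha n + O(1)$ with $\alpha > 0$.
The class $y_n$ has integer coordinates and $y_n - b_n \theta \in h_0^{\perp}$, so that
\[
	\pi^{-2} F(b_n) \le \| y_n - b_n \theta \|^2 = 2 b_n \Delta^{k-1} t_n - y_n^2.
\]
The sequence $\tau_n = \Delta^{k-2} t_n$ is bounded by (\ref{eq:height}), and $\Delta b_n$ is bounded.
Summation by parts gives
\[
	\sum_{n < M} b_n \Delta \tau_n = b_M \tau_M - b_0 \tau_0 - \sum_{n < M} \tau_{n+1} \Delta b_n = O(M).
\]
Hence there is $C > 0$ such that $\sum_{n < M} F(b_n) \le C M$ for all $M$.

It follows that $F(b_n) \le 2C$ for at least half of the indices $n < M$.
These $b_n$ are of size $O(M)$, and each integer occurs among them a bounded number of times.
Thus the set
\[
	\mathcal{B} = \{ b \in \Z \mid F(b) \le 2C \}
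\]
has positive lower density.
The number of pairwise disjoint translates of $\mathcal{B}$ is therefore bounded.
Take a maximal family $\mathcal{B} + j_1, \ldots, \mathcal{B} + j_r$ of such translates.
By maximality, every integer lies in some $j_i + \mathcal{B} - \mathcal{B}$.
Subadditivity now shows that $F$ is bounded on $\Z$.

If $a \notin \Z$, then the mean value of $\sin^2(\pi b a)$ over $b \in \Z$ is $1/2$.
So at most $2 \sup F$ of the $a_p$ are not integers.
Since $\sum a_p^2 = 1$, the claim follows.

\step{Step~3}

We show that $t_n$ is eventually constant and that $k = 2$.

By Step~2, $\theta \in \Pic Y \otimes \R$ for some blow-up $Y$ of the plane of initial values.
Let $w_n = \Delta^k h_n$.
Since $w_n \cdot h_0 = \Delta^k d_n$ and $w_n^2$ are bounded, so is $\| w_n \|$.
Hence the integral classes $(w_n)_Y$ form a finite set, and $\Delta^k t_n = \theta \cdot (w_n)_Y$ takes finitely many values.
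On the other hand,
\[
	\Delta^k t_n = \left( \theta - \frac{h_n}{d_n} \right) \cdot w_n + \frac{h_n \cdot w_n}{d_n} \longrightarrow 0.
\]
Therefore $\Delta^k t_n = 0$ for all $n$ beyond some $n_0$, and $t_n$ is a polynomial in $n$ for $n \ge n_0$.
By (\ref{eq:height}), this polynomial is a positive constant and $k = 2$.

\step{Step~4}

We show that a positive multiple of $\theta$ is an invariant class.

Let $U \subset \Pic Y \otimes \R$ be the span of the classes $(h_n - h_{n_0})_Y$ with $n \ge n_0$.
This subspace is defined over $\Q$.
It is contained in $\theta^{\perp}$ by Step~3, and it contains $\theta = \lim (h_n - h_{n_0})_Y / d_n$.
Hence the kernel of the intersection form on $U$ is $\R \theta$, and this line is defined over $\Q$.
Let $\delta \in \Pic Y$ be the primitive positive multiple of $\theta$.

The classes $(h_n)_Y$ are nef, and $K_Y \cdot (h_n)_Y \le -3$ by (\ref{eq:canonical}).
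Dividing by $d_n$ and taking the limit, we find that $\delta$ is nef and $K(\delta) \le 0$.
By Step~3, $\delta \cdot h_n$ is eventually constant.

\step{Step~5}

If $K(\delta) < 0$, then Proposition~\ref{prop:linearizable} gives $d_n = O(n)$, which is a contradiction.
Thus $K(\delta) = 0$, and $\delta = -K_X$ for a generalized Halphen surface $X$.

Let $\xi_n = \xi(h_n) - \xi(h_0)$.
By Lemma~\ref{lem:distance}, the differences $\xi_{n+1} - \xi_n$ form a finite subset of $E \otimes \Q$, and
\[
	|\xi_n|^2 = \frac{2 P(n)}{(\delta \cdot h_0)(\delta \cdot h_{n_0})} + O(1).
\]
Lemma~\ref{lem:walk}~(2) gives $\xi_n = n v + O(1)$ with $v \ne 0$.
The vector $v$ is rational, being the orthogonal projection of the origin to a rational affine subspace.
Proposition~\ref{prop:drift} completes the proof.
\end{proof}

In practice, a degree sequence is usually described by a rational generating function.
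By Fatou's lemma, a rational power series with integer coefficients is a quotient of coprime polynomials in $\Z[z]$ whose denominator has constant term $1$.
The inverses of its poles are therefore algebraic integers, and they form a set closed under conjugation.

\begin{corollary}\label{cor:rational}
Consider an equation on $\Z_{\ge 0}$ with bounded steps and zero entropy such that $\sum d_n z^n$ is rational.
Then either $d_n = O(n)$, or $d_n \asymp n^2$ and some iterate is equivalent to a discrete Painlev\'{e} equation.
\end{corollary}

\begin{proof}
There is no pole in $|z| < 1$, so all poles are roots of unity by Kronecker's theorem.
Hence there is $N$ such that $d_{Nn}$ is a polynomial in $n$ for large $n$.
If its degree is at least two, we apply Theorem~\ref{thm:main} to the $N$-th iterate.
In all cases $d_{Nn+j} \asymp d_{Nn}$ for $0 \le j < N$, since the steps are bounded.
\end{proof}


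\subsection{Sharpness of the main theorem}

Bounded steps are clearly needed, as $\Phi_n(x, y) = (x, y + x^{n^3})$ shows.
To discuss the error term and the iterate, we use the following construction.

Let $X$ be the blow-up of $\PP^2$ at nine very general points and let $g$ be the class of a line.
This is a generalized Halphen surface without $(-2)$-curves, so every $T_{\beta} g$ is a plane class.
Any sequence $\beta_n \in E$ with $\beta_0 = 0$ thus defines an equation with
\begin{equation}\label{eq:examples}
	h_n = T_{\beta_n} g, \qquad d(m, n) = 1 + \tfrac{9}{2} |\beta_n - \beta_m|^2.
\end{equation}

\begin{lemma}\label{lem:necessary}
Suppose that $(\beta_n)$ is unbounded and that the equation (\ref{eq:examples}) is equivalent to a discrete Painlev\'{e} equation.
Then $\beta_n = n v + O(1)$ for some $v \in E \otimes \R$.
If $v$ is orthogonal to no root of $E$, then $v \in E$.
\end{lemma}

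\begin{proof}
Let $(X', \sigma)$ be the discrete Painlev\'{e} equation.
By Remark~\ref{rem:equiv}, we may regard $X'$ as a model, with a plane class $g'$ such that $h_n \cdot \sigma^n g'$ is bounded.
Lemmas~\ref{lem:unique} and \ref{lem:intrinsic} give $K_{X'} = K_X$ and $\Pic X' = \Pic X$.
By Lemma~\ref{lem:distance}, $\beta_n = \xi(\sigma^n g') + O(1)$.

Now $\sigma$ acts on the affine space $\{ L \in \Pic X \otimes \R \mid \delta \cdot L = 1 \} / \R \delta$.
Its linear part $w$ lies in the isometry group of $E$, which is the Weyl group of type $E_8$.
Hence the orbits of $\sigma$ are of the form $n v + O(1)$ with $w v = v$.
If $v$ is orthogonal to no root, then $w = 1$ and $\sigma$ is the translation by $v$.
Applying $\sigma$ to the class of an exceptional curve of the first kind shows that $v \in E$.
\end{proof}

\begin{example}[the error term]\label{ex:error}
Let $\beta, \beta' \in E$ be nonzero and orthogonal.
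Let $k_n$ be integers with $k_0 = 0$, $k_{n+1} - k_n \in \{ 0, 1 \}$, $k_n \to \infty$ and $k_n = o(n)$.
For $\beta_n = n \beta + k_n \beta'$, the equation has bounded steps and
\[
	d_n = \tfrac{9}{2} |\beta|^2 n^2 + O(1 + k_n^2).
\]
By Lemma~\ref{lem:necessary}, no iterate is equivalent to a discrete Painlev\'{e} equation.
Since $k_n$ may grow arbitrarily slowly, the $O(1)$ in Theorem~\ref{thm:main} cannot be replaced by $O(\omega_n)$ for any sequence $\omega_n \to \infty$.
\end{example}

\begin{example}[the iterate]\label{ex:iterate}
We use the standard coordinates on $E_8$, in which an integer vector belongs to $E$ if and only if the sum of its entries is even.
Let
\[
	v = (0, 1, 2, 3, 4, 5, 6, 8), \qquad u = (1, 0, \ldots, 0).
\]
Put $\beta_n = n v$ for even $n$ and $\beta_n = n v + u$ for odd $n$.
Then $\beta_n \in E$, and $d(m, n)$ depends only on $|n - m|$ and equals $\frac{9}{2} |v|^2 (n - m)^2 + O(1)$.
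The entries of $v$ have distinct absolute values and an odd sum.
Thus $v$ is orthogonal to no root and $v \notin E$.
By Lemma~\ref{lem:necessary}, this equation is not equivalent to a discrete Painlev\'{e} equation, although its second iterate is one.
\end{example}

The equations above still live on a generalized Halphen surface.
The next one has quadratic growth, uniformly in the starting index, and no invariant class at all.

\begin{example}[growth up to constant factors]\label{ex:horocycle}
Let $W = (\C / \Z[i])^2$ and let $Y$ be the minimal resolution of the quotient of $W$ by the scalar $i$ (see \cite{cf} for such surfaces).
The group $\operatorname{SL}_2(\Z[i])$ acts on $Y$ by automorphisms.
The surface $Y$ is rational: if the two factors of $W$ are written as $y_j^2 = x_j^3 - x_j$, then its function field is $\C(x_2 / x_1, y_2 / y_1)$.
We regard $Y$ as a model.

Let $\mathcal{G} \subset \operatorname{SL}_2(\C)$ be the group preserving the Hermitian form $Q = |z_1|^2 - 3 |z_2|^2$.
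It is isomorphic to $\operatorname{SL}_2(\R)$.
Since $3$ is not a sum of two rational squares, $Q$ has no isotropic line over $\Q(i)$.
The group $\Gamma = \mathcal{G} \cap \operatorname{SL}_2(\Z[i])$ consists of the elements of norm one of an order in the division quaternion algebra $(-1, 3)_{\Q}$.
Hence $\mathcal{G} / \Gamma$ is compact \cite[Chapter~5]{katok}.

Take a unipotent element $1 + \nu \ne 1$ of $\mathcal{G}$.
The line $\operatorname{Ker} \nu = \operatorname{Im} \nu$ is isotropic for $Q$.
Write $1 + n \nu = \kappa_n \gamma_n$, where $\gamma_n \in \Gamma$, $\gamma_0 = 1$ and $\kappa_n$ stays in a compact subset of $\mathcal{G}$.
Let $\varphi_n = \gamma_{n+1} \gamma_n^{-1}$.
Since
\[
	\gamma_n \gamma_m^{-1} = \kappa_n^{-1} (1 + (n - m) \nu) \kappa_m,
\]
the $\varphi_n$ form a finite set of automorphisms of $Y$.

The rational N\'{e}ron-Severi group of $W$ is the space of Hermitian forms over $\Q(i)$.
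It embeds equivariantly in $\Pic Y \otimes \Q$, and the embedding multiplies intersection numbers by a positive constant.
Let $L_n$ be the class of the form $z \mapsto |\gamma_n z|^2$.
Then $L_m \cdot L_n$ is a constant times the squared Hilbert-Schmidt norm of $\gamma_n \gamma_m^{-1}$.
As $h_n \cdot L_n = h_0 \cdot L_0$, the inequality (\ref{eq:triangle}) gives
\[
	d(m, n) \asymp L_m \cdot L_n \asymp 1 + (n - m)^2
\]
uniformly in $m$ and $n$.

Suppose that there is an invariant class $\delta$.
Then $\delta \cdot L_n$ is bounded.
A subsequence of $L_n / n^2$ converges to a semipositive Hermitian form $\Theta$ with kernel $\operatorname{Ker} \nu$, and $\delta \cdot \Theta = 0$.
By the Hodge index theorem, $\Theta$ is proportional to $\delta$.
Hence $\operatorname{Ker} \nu$ is defined over $\Q(i)$, which is a contradiction.
In particular, no iterate is equivalent to a discrete Painlev\'{e} equation.
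\end{example}


\section{Equations whose degrees do not depend on the starting index}\label{sec:stationary}

In this section $I = \Z$.
We call an equation {\em stationary} if $d(\ell, \ell + n) = d_n$ for all $\ell \in \Z$ and $n \ge 0$.
This is one of the usual conventions under which the entropy of a nonautonomous equation is defined \cite[Remark~1.2]{mase}.
A stationary equation has bounded steps, and its iterates are stationary.

\subsection{Classification}

\begin{theorem}\label{thm:stationary}
For a stationary equation, the series $G(z) = \sum_{n \ge 0} d_n z^n$ is rational and exactly one of the following holds.
\begin{itemize}
\item[(1)]
$d_n$ is bounded, and the equation is equivalent to the identity.
\item[(2)]
$d_n \asymp n$, and the equation is linearizable.
\item[(3)]
$d_n \asymp n^2$, and some iterate is equivalent to a discrete Painlev\'{e} equation on $\Z$.
\item[(4)]
$d_n \sim a \lambda^n$, where $a > 0$ and $\lambda$ is a Pisot number or a Salem number.
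\end{itemize}
In particular, a stationary equation has zero entropy if and only if it is linearizable or has an iterate equivalent to a discrete Painlev\'{e} equation.
\end{theorem}

The rationality rests on the following criterion.
It extends a theorem of Salem \cite{salem}, who used such criteria to study the numbers that appear in (4).

\begin{theorem}[Cantor \cite{cantor}]\label{thm:cantor}
If a quotient of two bounded holomorphic functions on $|z| < 1$ has a power series expansion at $0$ with integer coefficients, then it is a rational function.
\end{theorem}

\begin{lemma}\label{lem:schur}
For a stationary equation we have $G = f / (f - z)$, where $f$ is holomorphic on $|z| < 1$, $|f| \le 1$ and $f(0) \ne 0$.
\end{lemma}

\begin{proof}
Write $G = 1 + z G_1$ and let $f$ be the formal power series $G / G_1$.
Then $f(0) = 1 / d_1$ and $G = f / (f - z)$.
For a real power series $q$, let $|q|_M$ be the Euclidean norm of its coefficients of $1, z, \ldots, z^M$.

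Let $p = \sum_{j=0}^{M} p_j z^j$ be a real polynomial and let $L = \sum_j p_j h_j$.
Let $D$ be the lower triangular matrix with entries $d_{i-j}$ ($0 \le j \le i \le M$).
The Gram matrix of $h_0, \ldots, h_M$ is
\[
	D + D^{t} - 1 = D^{t} D - (D - 1)^{t} (D - 1),
\]
and hence $L^2 = |G p|_M^2 - |G_1 p|_{M-1}^2$.
The coefficient of $z^M$ in $G p$ is $L \cdot h_M$, and the Hodge index theorem says that $L^2 \le (L \cdot h_M)^2$.
Therefore
\[
	|G p|_{M-1} \le |G_1 p|_{M-1}.
\]
Since $G_1$ is invertible, this means that $|f q|_{M-1} \le |q|_{M-1}$ for all $q$ and all $M \ge 1$.
It follows that the coefficient sequence of each power $f^j$ has $\ell^2$-norm at most $1$.
Thus $f$ converges on $|z| < 1$ and $|f(z)|^j \le (1 - |z|^2)^{-1/2}$ for all $j$.
This gives $|f| \le 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stationary}]
By Lemma~\ref{lem:schur} and Theorem~\ref{thm:cantor}, $G$ is rational.
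Its poles in $|z| < 1$ are fixed points of $f$.
Since $f$ is not the identity, the Schwarz lemma shows that there is at most one such point, and that $f' \ne 1$ there.
So $G$ has at most one pole in $|z| < 1$, and such a pole is simple.

Suppose that this pole exists.
As $d_n > 0$, it is $1 / \lambda$ for a real number $\lambda > 1$, and $d_n \sim a \lambda^n$ with $a > 0$.
By Fatou's lemma, $\lambda$ is an algebraic integer whose other conjugates have modulus at most $1$.
Such a number is a Pisot number or a Salem number, and we are in case (4).

Otherwise, as in the proof of Corollary~\ref{cor:rational}, there is $N$ such that $d_{Nn}$ is eventually a polynomial in $n$.
Its degree is at most two by Theorem~\ref{thm:main}.
If the degree is zero, then the coordinate change $\chi_n = \Phi_n^{-1}$ gives (1).
In the other two cases we write $h'_n = h_{Nn}$ and $d'_n = d_{Nn}$.

\step{Case: linear growth}

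Let $d'_{n+1} - d'_n = B > 0$ for large $n$, and let $u_n = h'_{n+1} - h'_n$.
For each $m \in \Z$ we have $u_n \cdot h'_m = B$ when $n$ is large.
Since $u_n^2$ is constant, $\| u_n \|$ is bounded as $n \to +\infty$, and a subsequence converges weakly to some $\eta \in \overline{\cZ}$.
The coordinates of $\eta$ are square-summable integers, so that $\eta \in \cZ$.

We have $\eta \cdot h'_m = B$ for all $m \in \Z$.
Hence $\eta \cdot u_n = 0$ for all $n$, and $\eta^2 = 0$ by weak convergence.
The identity (\ref{eq:norm}), applied to $\eta / B$, shows that $h'_n / d'_n \to \eta / B$.
As in Step~4 of the proof of Theorem~\ref{thm:main}, $\eta$ is nef and $K(\eta) \le 0$.
Thus its primitive positive multiple $\delta$ is an invariant class of the $N$-th iterate, and hence of the equation.

If $K(\delta) = 0$, then Lemma~\ref{lem:distance} gives $|\xi(h'_n) - \xi(h_0)|^2 = B' n + O(1)$ for $n \ge 0$, with $B' > 0$.
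This contradicts Lemma~\ref{lem:walk}~(1).
Therefore $K(\delta) < 0$, and Proposition~\ref{prop:linearizable} gives (2).

\step{Case: quadratic growth}

We apply the proof of Theorem~\ref{thm:main} to $(h'_n)_{n \ge 0}$ and obtain $\theta, \delta, X$ and $v$.
It remains to treat negative $n$.
For every $m \in \Z$ we have $\theta \cdot h'_m = \lim_n d'_{n-m} / d'_n = 1$, so $c = \delta \cdot h'_m$ does not depend on $m$.
By Lemma~\ref{lem:distance}, the vectors $\xi_n = \xi(h'_n) - \xi(h_0)$ satisfy
\[
	|\xi_n - \xi_m|^2 = 2 c^{-2} d'_{|n-m|} + O(1)
\]
uniformly in $m, n \in \Z$.

Fix a large $m$.
For $j \ge 0$, Lemma~\ref{lem:walk}~(2) shows that $\xi_{m+j} - \xi_m - j v$ is bounded and orthogonal to $v$.
Hence $2 c^{-2} d'_j = |v|^2 j^2 + O(1)$.
By polarization,
\[
	\langle \xi_m, \xi_n \rangle = |v|^2 m n + O(1)
\]
for all $m, n \in \Z$.
Dividing by $n$ and letting $n \to +\infty$, we get $\langle \xi_m, v \rangle = |v|^2 m$.
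Therefore $|\xi_m - m v|^2 = |\xi_m|^2 - |v|^2 m^2$ is bounded on $\Z$.
Proposition~\ref{prop:drift}, with $I = \Z$, gives (3).
\end{proof}


\subsection{Equations with meromorphic coefficients}

The equation in Example~\ref{ex:iterate} is stationary, so the iterate in Theorem~\ref{thm:stationary} is needed in general.
It can be dispensed with when the shift of $n$ acts on divisor classes.

\begin{proposition}\label{prop:noiterate}
Let $\Lambda$ be $\cZ$ or the Picard group of a model $Y$.
Let $S$ be a bijective isometry of $\Lambda$ that preserves $K$ and the set of effective classes.
If $h_0 \in \Lambda$ and $h_n = S^n h_0$ for all $n \in \Z$, then the equation is stationary.
If moreover $d_n \asymp n^2$, then the equation itself is equivalent to a discrete Painlev\'{e} equation.
\end{proposition}

\begin{proof}
The first assertion is clear.
In the quadratic case, the proof of Theorem~\ref{thm:stationary} gives an invariant class $\delta = -K_X$.
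If $\Lambda = \Pic Y$, then $\delta \in \Pic Y$, since it is a limit of multiples of the $h_n$.
In this case we choose $X$ with a birational morphism $Y \to X$, by Lemma~\ref{lem:nef}~(3).
Thus $\Lambda$ is always the direct sum of $\Pic X$ and the span of some of the classes $e_p$ over $X$.

Since $S \delta \cdot h_n = \delta \cdot h_{n-1}$, the class $S \delta$ is invariant too, and $S \delta = \delta$ by Lemma~\ref{lem:unique}.
By Lemma~\ref{lem:intrinsic}, $S$ permutes the classes $e_p$ in $\Lambda$.
It therefore restricts to a Cremona isometry $\sigma$ of $\Pic X$.
For a plane class $g \in \Pic X$ we have $h_n \cdot \sigma^n g = h_0 \cdot g$.
As $d_n$ is unbounded, $\sigma$ has infinite order, and we conclude by Remark~\ref{rem:equiv}.
\end{proof}

For $\Lambda = \Pic Y$, the morphism $Y \to X$ in this proof is the minimization found by Mase, and we recover Theorem~\ref{thm:mase}.
The case $\Lambda = \cZ$ covers the equations whose coefficients are rational in $n$, in $q^n$ or in elliptic functions of $n$.

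\begin{corollary}\label{cor:mero}
Let $\varphi(t)$ be a birational map of $\PP^2$ over the field of meromorphic functions of $t \in \C$.
For all but countably many $t_0 \in \C$, the equation $\varphi_n = \varphi(t_0 + n)$ is stationary, and it has zero entropy if and only if it is linearizable or equivalent to a discrete Painlev\'{e} equation.
\end{corollary}

\begin{proof}
Let $\mathcal{K}$ be the countable field generated over $\Q$ by the coefficients of $\varphi(t + n)^{\pm 1}$ for all $n \in \Z$.
If $t_0$ is not a zero or a pole of any nonzero element of $\mathcal{K}$, then evaluation at $t_0$ embeds $\mathcal{K}$ in $\C$.
The shift $t \mapsto t + 1$ gives an automorphism of the image, which we extend to a field automorphism $\tau$ of $\C$.

Let $\tau$ act on $\PP^2$ coordinatewise.
Then $\varphi_{n+1} = \tau \varphi_n \tau^{-1}$, and thus $\Phi_n = \tau^n (\tau^{-1} \varphi_0)^n$.
Here $\tau^{-1} \varphi_0$ is a twisted map in the sense of \cite{ax}.
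Conjugation by $\tau$ permutes the models and preserves intersection numbers, canonical classes, effective classes and the class of a line.
Hence $S = (\tau^{-1} \varphi_0)^{*}$ satisfies the hypotheses of Proposition~\ref{prop:noiterate} with $\Lambda = \cZ$.
The corollary follows from this proposition and Theorem~\ref{thm:stationary}.
\end{proof}


\section{Conclusion}

We have shown that the generalized Halphen surface behind a discrete Painlev\'{e} equation can be reconstructed from the degree growth.
Bounded steps and the single estimate $d_n = A n^2 + B n + O(1)$ with $A > 0$ place an iterate of the equation in Sakai's classification, and this error term is optimal.
For stationary equations, the classification of Diller and Favre holds in full, with no assumption on singularities.

Two questions on nonstationary equations with bounded steps are not settled here.
We do not know whether $d_n = B n + O(1)$ implies that the equation is linearizable.
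Nor do we know whether $d_n \sim A n^2$ implies the existence of an invariant class, although Example~\ref{ex:error} shows that it does not imply the conclusion of Theorem~\ref{thm:main}.


\appendix

\section{Algebraic surfaces and the Picard-Manin space}\label{sec:surf}

We refer to \cite{bfj, cantat} for the following construction.
A {\em model} is a smooth projective surface with a birational map to the plane of initial values.
The {\em Picard-Manin lattice} $\cZ$ is the direct limit of the Picard groups of all models under pull-back.
Intersection numbers, effective classes and nef classes make sense in $\cZ$.
So does the linear form $K$ given by $K(L) = K_Y \cdot L$ for $L \in \Pic Y$.

For each model $Y$ there is an orthogonal decomposition
\begin{equation}\label{eq:decomp}
	\cZ = \Pic Y \oplus \bigoplus_p \Z e_p.
\end{equation}
Here $p$ runs over the points of $Y$, including infinitely near ones, and $e_p$ is the total transform of the exceptional curve of $p$.
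It is effective and $e_p^2 = K(e_p) = -1$.
The projection $L \mapsto L_Y$ to $\Pic Y$ is the push-forward, which preserves effective classes and nef classes.
If $L$ is nef, then
\begin{equation}\label{eq:canonical}
	L = L_Y - \sum_p m_p e_p, \qquad m_p \ge 0, \qquad K(L) = K_Y \cdot L_Y + \sum_p m_p.
\end{equation}

The {\em plane class} of a birational map $\pi$ from a model to $\PP^2$ is the pull-back $h \in \cZ$ of the class of a line.
It is nef, $h^2 = 1$ and $K(h) = -3$.
For two such maps we have $h \cdot h' = \deg(\pi' \circ \pi^{-1})$.

Let $\overline{\cZ}$ be the completion of $\cZ \otimes \R$ for the norm $\| L \|^2 = 2 (L \cdot h_0)^2 - L^2$.
It is a Hilbert space, in which $h_0$ and the classes $e_p$ over the plane of initial values form an orthonormal basis.
The intersection form is continuous and has signature $(1, \infty)$.
If $\theta \ne 0$ and $\theta^2 = 0$, then the form is negative semidefinite on $\theta^{\perp}$, with kernel $\R \theta$.

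Let $\mathcal{C} = \{ L \in \overline{\cZ} \mid L^2 \ge 0, \ L \cdot h_0 > 0 \}$.
This cone contains all nonzero nef classes.
For $L, L' \in \mathcal{C}$ we have $L \cdot L' \ge 0$, with equality only if $L$ and $L'$ are isotropic and proportional.
Moreover,
\begin{equation}\label{eq:triangle}
	(L \cdot L') \, H^2 \le 2 (L \cdot H)(L' \cdot H) \qquad (L, L', H \in \mathcal{C}).
\end{equation}
For $H^2 > 0$ this follows from the Cauchy-Schwarz inequality on $H^{\perp}$.

The next lemma is known, and we prove it for completeness.
The use of $K_Y + L$ in part (3) follows \cite[Lemma~4.11]{mase}.

\begin{lemma}\label{lem:nef}
Let $Y$ be a rational surface and let $L \in \Pic Y$ be nef.
\begin{itemize}
\item[(1)]
If $L^2 = 1$ and $K_Y \cdot L = -3$, then $L$ is the plane class of a birational morphism $Y \to \PP^2$.
\item[(2)]
If $L$ is primitive, $L^2 = 0$ and $K_Y \cdot L < 0$, then $L$ is the class of a fiber of a morphism $Y \to \PP^1$ whose general fiber is $\PP^1$.
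\item[(3)]
If $L$ is primitive and $L^2 = K_Y \cdot L = 0$, then $L$ is the pull-back of $-K_X$ under a birational morphism from $Y$ to a generalized Halphen surface $X$.
\end{itemize}
\end{lemma}

\begin{proof}
Contracting an exceptional curve of the first kind orthogonal to $L$ preserves the hypotheses.
We may therefore assume that $L \cdot C \ge 1$ for every exceptional curve of the first kind $C$.

(1)
The class $K_Y + 2L$ is not nef, since its product with $L$ is $-1$.
By the cone theorem \cite[Chapter~1]{km}, it is negative on a curve $C$ which is an exceptional curve of the first kind, a fiber of a $\PP^1$-bundle, or a line in $Y = \PP^2$.
In the first two cases $K_Y \cdot C \ge -2$ and $L \cdot C \ge 1$, which is impossible.
Hence $Y = \PP^2$ and $L$ is the class of a line.

(2)
The Riemann-Roch theorem gives $h^0(L) \ge 2$.
The moving part of $|L|$ is nef and orthogonal to $L$, so it is a positive integer multiple of $L$.
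Thus $|L|$ has no fixed part.
Since $L^2 = 0$, it has no base point and maps $Y$ onto a curve.
The Stein factorization is a morphism to $\PP^1$, and $L$ is the class of its fiber because $L$ is primitive.
The general fiber is rational by the genus formula.

(3)
The Riemann-Roch theorem shows that $K_Y + L$ is effective.
An irreducible curve $C$ with $(K_Y + L) \cdot C < 0$ would have $C^2 < 0$ and $K_Y \cdot C < 0$.
It would be an exceptional curve of the first kind with $L \cdot C = 0$, which we have excluded.
Hence $K_Y + L$ is nef.
Being orthogonal to $L$, it equals $a L$ for an integer $a \ge 0$.
Since $K_Y$ is not nef, $a = 0$.
Now $-K_Y = L$ is nef, isotropic and, by the Riemann-Roch theorem, effective.
All components of anticanonical divisors are therefore orthogonal to it.
\end{proof}


\section{Proof of Lemma~\ref{lem:walk}}\label{sec:walk}

Part (1) is a form of the perceptron cycling theorem (see Block and Levin \cite{bl}).
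We include a short proof.

\begin{proof}[Proof of Lemma~\ref{lem:walk}]
From $|\xi_{n+1}|^2 - |\xi_n|^2 = 2 \langle \xi_n, s_n \rangle + |s_n|^2$ we obtain
\begin{equation}\label{eq:inner}
	\langle \xi_n, s_n \rangle = A n + O(1).
\end{equation}

\step{Step~1}

Let $A = 0$.
We show by induction on $i$ that there is a constant $R_i$ such that $|\xi_n - \xi_m| \le R_i$ whenever $s_m, \ldots, s_{n-1}$ span a subspace $U$ of dimension at most $i$.
The case $i = \dim V$ is (1).

We can take $R_0 = 0$.
Let $\dim U = i > 0$ and let $j_0$ be the least index such that $s_m, \ldots, s_{j_0}$ span $U$.
For $m \le j \le j_0$ we have $|\xi_j - \xi_m| \le R_{i-1}$, so $\langle \xi_m, s_j \rangle$ is bounded by (\ref{eq:inner}).
Since $\mathcal{S}$ has finitely many subsets, the orthogonal projection of $\xi_m$ to $U$ is bounded independently of $m$ and $n$.

Similarly, let $j_1$ be the greatest index such that $s_{j_1}, \ldots, s_{n-1}$ span $U$.
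For $j_1 \le j < n$ we have $|\xi_n - \xi_j| \le R_{i-1} + |s_j|$, so the projection of $\xi_n$ to $U$ is bounded too.
As $\xi_n - \xi_m \in U$, this completes the induction.

\step{Step~2}

Let $A > 0$.
Let $\mathcal{V}$ be the finite set consisting of the points nearest to the origin in the affine spans of the nonempty subsets of $\mathcal{S}$.
We show that the distance from $\xi_n / n$ to $\mathcal{V}$ tends to $0$.

Fix an integer $M \ge 2$, to be chosen below.
For a given $n \ge 1$, consider the affine spans of $\{ s_j \mid n \le j < n + r \}$ for $r = 1, M, M^2, \ldots$.
They are nested, so there is $r \le M^{\dim V}$ such that $r$ and $R = M r$ give the same span $\mathcal{A}$.
Let $v_n \in \mathcal{V}$ be the point of $\mathcal{A}$ nearest to the origin.
The implied constants below do not depend on $n$, $r$ or $M$.

By (\ref{eq:inner}), the estimate
\begin{equation}\label{eq:affine}
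	\langle \xi_n, w \rangle = A n + O(r)
\end{equation}
holds for $w = s_j$ with $n \le j < n + r$.
Since $\mathcal{S}$ and $\mathcal{V}$ are finite, each element of $(\mathcal{S} \cup \mathcal{V}) \cap \mathcal{A}$ is an affine combination of at most $\dim V + 1$ of these vectors, with bounded coefficients.
Hence (\ref{eq:affine}) holds for $w = v_n$ and for $w = s_j$ with $n \le j < n + R$.
It then holds for the mean $\bar{s} = (\xi_{n+R} - \xi_n) / R \in \mathcal{A}$ as well.
Comparing with
\[
	2 R \langle \xi_n, \bar{s} \rangle + R^2 |\bar{s}|^2 = |\xi_{n+R}|^2 - |\xi_n|^2 = 2 A n R + A R^2 + O(R),
\]
we obtain
\[
	|v_n|^2 \le |\bar{s}|^2 = A + O(1 / M).
\]
Since $\mathcal{V}$ is finite, we can choose $M$ so large that this forces $|v_n|^2 \le A$ for all $n$.
Then (\ref{eq:affine}) gives
\[
	|\xi_n - n v_n|^2 = |\xi_n|^2 - 2 n \langle \xi_n, v_n \rangle + n^2 |v_n|^2 \le O(r n).
\]
As $r \le M^{\dim V}$, the claim follows.

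\step{Step~3}

Consecutive terms of the sequence $\xi_n / n$ differ by $O(1/n)$.
By Step~2, this sequence converges to a single point $v \in \mathcal{V}$, and $|v|^2 = A$.
Dividing (\ref{eq:inner}) by $n$, we get $\langle v, s_n \rangle \to A$.
Since $\mathcal{S}$ is finite, $\langle v, s_n \rangle = A$ for all large $n$.
Thus $\langle v, \xi_n \rangle - A n$ is eventually constant, and
\[
	|\xi_n - n v|^2 = B' n + O(1)
\]
for some $B'$.
Applying (1) to the sequence $\xi_n - n v$, we conclude that it is bounded.
\end{proof}


\end{document}
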